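\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, esint}
\usepackage[colorlinks]{hyperref}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\TrsV}{{}^{\V}\mathrm{Tr}_s}
\newcommand{\indV}{{}^{\V}\mathrm{ind}}
\newcommand{\etaV}{{}^{\V}\eta}
\newcommand{\Aroof}{\hat{A}(\nabla)}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The renormalized index formula]{A short proof of the renormalized index formula on Lie manifolds}
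\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the renormalized index formula of Bohlen and Schrohe for Dirac operators on Lie manifolds. One heat kernel estimate in the supremum norm, Baire's theorem and an interpolation inequality replace the analysis on the adiabatic groupoid. The formula holds under the original hypotheses if the trace defect is integrated in time before it is renormalized. These two operations commute if the derivatives of the heat kernel grow at most polynomially as $t\to0$, a property which the original proof also uses. An example shows that the heat kernel of a Lie manifold need not be smooth up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The heat equation proof of the Atiyah-Singer theorem compares the super trace of $e^{-tD^2}$ at small and at large times. On a non-compact manifold this operator is rarely of trace class. For cylindrical ends Melrose \cite{M} replaced the trace by a finite part, whose failure to vanish on commutators produces the $\eta$-invariant. Albin \cite{A} carried this out for edge metrics. Bohlen and Schrohe \cite[Theorem 1.1]{BS} obtained a formula of the same kind on \emph{Lie manifolds}. Their proof passes through a Schwartz class on an integrating groupoid, a representation theorem for this class, a functional calculus on the adiabatic groupoid and a rescaled bundle.

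Two later works are close to our subject. Haj Saeedi Sadegh, Liu, Loizides and Sanchez \cite{SLLS} prove an index formula for traces on Lie groupoids. They use a rescaled bundle and work with a parametrix in place of the heat kernel. Bohlen \cite{B} derives short time expansions from a Volterra calculus with continuous transverse dependence. We know of no second proof of the renormalized formula in the generality of \cite{BS}.

The proof below needs no operator algebra, no operator calculus and no deformation space, and it quotes no form of the local index theorem. Its local ingredients are classical. The parametrix is that of Minakshisundaram and Pleijel, see \cite[Chapter 2]{BGV}. It was used on manifolds of bounded geometry by Roe \cite{R2} and on groupoids in \cite{So2, SLLS}. The computation of the constant term is Getzler's \cite{G}, applied to the transport equations as in \cite[Chapter 4]{BGV} and \cite{R}. The use of interpolation to differentiate an asymptotic expansion is familiar from symbol calculus, cf.\ \cite[Proposition 18.1.4]{H}. Our contribution is the observation that these suffice, together with the continuity of the renormalized integral (Lemma \ref{Lem:cont}) and the example of Section \ref{sec:example}.

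\subsection{Overview}

\subsection*{Lie manifolds}
Let $M$ be a compact $n$-dimensional manifold with corners and $M_0$ its interior. A Lie structure \cite{ALN} is a Lie algebra $\V$ of vector fields, tangent to all faces, which is the module of sections of a vector bundle $\A\to M$ with $\A_{|M_0}=TM_0$. A \emph{compatible metric} $g$ is a smooth metric on $\A$. We write $\mu$ for its Riemannian density on $M_0$ and $\rho$ for the product of the boundary defining functions. Elements of $C^\infty(M)$ are smooth up to the boundary, and $\|\cdot\|_m$ is a $C^m$-norm on the compact manifold $M$.

\subsection*{Assumptions}
As in \cite{BS}, the Lie manifold is spin and \emph{non-degenerate}. The second condition has two parts.
\begin{itemize}
\item[(R)] There is $k\in\Rr$ such that for every $f\in C^\infty(M)$ the integral
\[
G(f)(z)=\int_{M_0}\rho^z f\,d\mu
\]
converges for $\Re z>k-1$ and extends meromorphically to $\Cc$. The constant term of its Laurent series at $z=0$ is the \emph{renormalized integral} $\fint f\,d\mu$.
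\item[(S)] There is a Hausdorff Lie groupoid $\G\rightrightarrows M$ integrating $\A$, equal to the pair groupoid over the invariant set $M_0$, whose heat kernel is smooth on $\G\times(0,\infty)$.
\end{itemize}
Let $D$ be the Dirac operator of a graded Clifford module $W\to M$ with an admissible connection. For an operator $Q$ on $M_0$ with smooth kernel, let $\tr_s Q$ be the pointwise super trace of the kernel on the diagonal. If this function extends smoothly to $M$, put $\TrsV(Q)=\fint\tr_sQ\,d\mu$. Over $M_0$ the groupoid heat kernel is the kernel $k_t$ of $e^{-tD^2}$. So by (S) the function
\[
u_t(x):=\tr_s k_t(x,x)
\]
extends smoothly to $M\times(0,\infty)$. This is all we use of the smoothness of the heat kernel.

\subsection*{Approach}
We first expand $u_t$ as $t\to0$ in the supremum norm on $M_0$ and compute the leading term. This does not yet determine the limit of $\fint u_t\,d\mu$. Indeed, the renormalized integral extends an infinite measure, so it is not continuous for the supremum norm. We show that it is continuous on $C^\infty(M)$, and we pass from one topology to the other by interpolation. No derivative of the heat kernel transverse to the boundary is ever computed.

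\subsection{The main theorem}

With $R$ the Riemannian curvature and $F^{W/S}$ the twisting curvature, set
\[
\Aroof=(2\pi i)^{-n/2}\,{\det}^{1/2}\Big(\frac{R/2}{\sinh(R/2)}\Big),\qquad \ch(W/S)=\tr_s\exp(-F^{W/S}).
\]
The second form is written $\exp F^{W/S}$ in \cite{BS}. We identify $\Aroof\wedge\ch(W/S)$ with the coefficient of the volume form in it, which is a smooth function on $M$. With $[\cdot,\cdot]_s$ the super commutator, the trace defect integrated up to time $T$ is
\begin{equation}\label{eta}
\etaV_T(D):=-\frac12\fint\Big(\int_0^T\tr_s\,[D,De^{-tD^2}]_s\,dt\Big)\,d\mu .
\end{equation}

\begin{Thm}\label{Thm:main}
Let $(M,\A,\V)$ be a non-degenerate spin Lie manifold with a compatible metric. Let $D$ be the Dirac operator of a Clifford module $W$ with an admissible connection.

\emph{i)} For every $T>0$ the number $\etaV_T(D)$ is well defined, and
\begin{align}
\TrsV(e^{-TD^2})&=\fint\Aroof\wedge\ch(W/S)\,d\mu+\etaV_T(D),\label{finite}\\
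\partial_T\,\etaV_T(D)&=-\tfrac12\,\TrsV\big([D,De^{-TD^2}]_s\big).\label{defect}
\end{align}
Hence $\indV(D):=\lim_{T\to\infty}\TrsV(e^{-TD^2})$ exists if and only if $\etaV(D):=\lim_{T\to\infty}\etaV_T(D)$ exists, and then
\begin{equation}\label{index}
\indV(D)=\fint\Aroof\wedge\ch(W/S)\,d\mu+\etaV(D).
\end{equation}

\emph{ii)} Suppose that for every $m$ there is an $N_m$ with
\begin{equation}\label{poly}
\|u_t\|_m=O(t^{-N_m}),\qquad t\to0 .
\end{equation}
Then $\etaV_T(D)\to0$ as $T\to0$, and the two integrations in \eqref{eta} may be interchanged. Thus \eqref{index} holds with
\begin{equation}\label{etaBS}
\etaV(D)=-\frac12\int_0^\infty\TrsV\big([D,De^{-tD^2}]_s\big)\,dt .
\end{equation}
\end{Thm}

The integrals in $t$ are improper integrals. In \cite{BS} the factor in \eqref{etaBS} is printed as $+\frac12$. The identity $\partial_te^{-tD^2}=-\frac12[D,De^{-tD^2}]_s$, on which both proofs rest, forces the minus sign. Convergence as $t\to\infty$ is not part of the proof of \cite[Theorem 1.1]{BS} either, and we have stated explicitly how the formula is to be read there.

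The lower end of the integral needs more comment. Part i) has exactly the hypotheses of \cite{BS}. By \eqref{defect}, formula \eqref{eta} does no more than fix the meaning of the integral \eqref{etaBS} at $t=0$. To read it there as an ordinary improper integral we need \eqref{poly}. This condition is not in the statement of \cite[Theorem 1.1]{BS}, but the proof uses a stronger one. In \cite[Section 6]{BS} the rescaled heat kernel is treated as a smooth section over the adiabatic groupoid, $t=0$ included, and this gives \eqref{poly} with $N_m=0$. The heat kernels constructed in \cite{M} and \cite{A} satisfy \eqref{poly}. We do not know whether \eqref{poly} follows from smoothness for $t>0$. On this one point our result falls short of the most literal reading of \cite[Theorem 1.1]{BS}. As far as we can see, that reading is not established in \cite{BS} either.

Section \ref{sec:dirac} fixes conventions and normal coordinates, and Section \ref{sec:heat} contains the heat kernel estimate. Continuity and interpolation are treated in Section \ref{sec:trace}. In Section \ref{sec:rescaling} we compute the constant term and prove the theorem. The last section shows that (S) is a real restriction.

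\section{Dirac operators on Lie manifolds}\label{sec:dirac}

Let $e_1,\dots,e_n$ be an oriented orthonormal frame of $\A$ with dual frame $e^1,\dots,e^n$. Clifford multiplication $c_i=c(e_i)$ is odd and skew-adjoint, and $c_ic_j+c_jc_i=-2\delta_{ij}$. An admissible connection $\nabla$ on $W$ is an $\A$-connection which preserves the metric, the grading and, together with the Levi-Civita connection, Clifford multiplication. Then $D=\sum c_i\nabla_{e_i}$.

If $n$ is odd, $c_1\cdots c_n$ is an odd, invertible, parallel endomorphism which commutes with every $c_i$. It therefore commutes with $D$ and with $k_t(x,x)$, so $u_t=0$. The characteristic form has no component of degree $n$, and all terms in Theorem \ref{Thm:main} vanish. From now on $n$ is even.

We use three standard facts from \cite[Chapter 3]{BGV}.
\begin{enumerate}
\item $W=S\otimes E$, where $S$ is the spinor bundle and $E$ is a graded bundle with a connection of curvature $F=F^{W/S}$. The connection form of $S$ takes values in the span of the $c_kc_l$, $k\ne l$, and its curvature is $\frac14\sum_{k,l}g(R(\cdot,\cdot)e_k,e_l)c_kc_l$.
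\item The map $c_{i_1}\cdots c_{i_p}\mapsto e^{i_1}\wedge\dots\wedge e^{i_p}$, $i_1<\dots<i_p$, identifies $\End S_x$ with the complex exterior algebra $\Lambda$ of $\A_x^*$. Left multiplication by $c_i$ becomes $\varepsilon_i-\iota_i$, exterior minus interior multiplication. The super trace becomes $(-2i)^{n/2}$ times the coefficient of $e^1\wedge\dots\wedge e^n$.
\item With $\kappa$ the scalar curvature, the Lichnerowicz formula reads
\begin{equation}\label{Lich}
D^2=\nabla^*\nabla+\sum_{i<j}c_ic_j\,F(e_i,e_j)+\frac\kappa4 .
\end{equation}
\end{enumerate}

Pulling back by the range map $r$ gives each source fiber $\G_x$, $x\in M$, a Riemannian metric, a Clifford module and a Dirac operator. For $x\in M_0$ the map $r\colon\G_x\to M_0$ identifies these with the given ones. We keep the same letters for them.

\begin{Lem}\label{Lem:normal}
There is $r_0>0$ such that for all $x\in M$ the exponential map of $\G_x$ at the unit embeds the ball $\{y\in\A_x:|y|\le r_0\}$. Trivialize $\A$, $S$ and $E$ over this ball by parallel transport along rays from $0$. Then the metric and the connection forms are smooth functions of $(x,y)$, up to the boundary of $M$.
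\end{Lem}

\begin{proof}
Geodesics and parallel transport solve ordinary differential equations along the fibers whose coefficients are smooth on $\G$. Hence they depend smoothly on $x\in M$. The exponential map has differential $\mathrm{id}$ at $y=0$. The inverse function theorem with parameters gives a radius locally in $x$, and $M$ is compact.
\end{proof}

In particular $M_0$ has injectivity radius at least $r_0$. So it is complete, and $D$ is essentially self-adjoint \cite{Ch}. By compactness, the coefficients of $D$ in the charts of Lemma \ref{Lem:normal} are bounded with all derivatives, uniformly in $x$. The interior elliptic estimate for $D^n$ and Sobolev's inequality therefore give
\begin{equation}\label{Sob}
\sup_{M_0}|v|\le C\big(\|v\|_{L^2}+\|D^nv\|_{L^2}\big),\qquad v\in\operatorname{dom}D^n .
\end{equation}

\section{Heat kernel approximation}\label{sec:heat}

Fix $x\in M$ and work in the chart of Lemma \ref{Lem:normal}. Sections of $\Hom(W_x,W)$ become functions of $y$ with values in $\End W_x$. Put
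\[
q_t=(4\pi t)^{-n/2}e^{-|y|^2/4t},\quad J=\sqrt{\det(g_{ij})},\quad \Eu=\sum y_i\partial_i,\quad P=J^{1/2}D^2J^{-1/2}.
\]
By the Gauss lemma, $\operatorname{grad}q_t=-q_t\Eu/2t$. Since $\operatorname{div}\Eu=n+\Eu\log J$, it follows that
\[
(\partial_t-\operatorname{div}\operatorname{grad})q_t=q_t\,(\Eu\log J)/2t .
\]
In our trivialization $\nabla_\Eu=\Eu$. So \eqref{Lich} and the Leibniz rule give
\begin{equation}\label{conj}
(\partial_t+D^2)\big(q_tJ^{-1/2}\Phi\big)=q_tJ^{-1/2}\big(\partial_t+t^{-1}\Eu+P\big)\Phi .
\end{equation}
The transport equations
\begin{equation}\label{transport}
\Phi_0=1,\qquad(\Eu+j)\Phi_j=-P\Phi_{j-1},\quad j\ge1,
\end{equation}
are solved by $\Phi_j(y)=-\int_0^1\tau^{j-1}(P\Phi_{j-1})(\tau y)\,d\tau$. By Lemma \ref{Lem:normal}, $\Phi_j=\Phi_j(x;y)$ is smooth in $x\in M$ and $y$.

\begin{Prop}\label{Prop:heat}
For every $N$, uniformly in $x\in M_0$ as $t\to0$,
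\[
k_t(x,x)=(4\pi t)^{-n/2}\sum_{j=0}^Nt^j\Phi_j(x;0)+O(t^{N+1-n/2}).
\]
\end{Prop}

\begin{proof}
Take $N'=N+n$ and a cut-off function $\chi(y)$, supported in $|y|<r_0$ and equal to $1$ near $0$. Define compactly supported sections on $M_0$ by
\[
K_t=\chi\,q_tJ^{-1/2}\sum_{j=0}^{N'}t^j\Phi_j,\qquad Z_t=(\partial_t+D^2)K_t .
\]
By \eqref{conj} and \eqref{transport}, $Z_t$ is the sum of $t^{N'}\chi\,q_tJ^{-1/2}P\Phi_{N'}$ and terms containing a derivative of $\chi$. The latter are $O(t^\infty)$ with all derivatives. As $|\partial^\beta q_t|\le Ct^{-(n+|\beta|)/2}$, we get
\[
\|Z_t\|_{L^2}+\|D^nZ_t\|_{L^2}\le Ct^{N},\qquad 0<t\le1,
\]
with $C$ independent of $x$. The heat operator is a contraction on $L^2$ and commutes with $D$. So by \eqref{Sob} the section
\[
\partial_\tau\big(e^{-(t-\tau)D^2}K_\tau\big)=e^{-(t-\tau)D^2}Z_\tau
\]
is bounded pointwise by $C\tau^N$. Integrating over $\epsilon\le\tau\le t$ and evaluating at $x$ gives
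\[
\Big|K_t(0)-\int_{M_0}k_{t-\epsilon}(x,\cdot)\,K_\epsilon\,d\mu\Big|\le Ct^{N+1}.
\]
As $\epsilon\to0$, the measures $K_\epsilon\,d\mu$ tend to the Dirac measure at $x$, so the integral tends to $k_t(x,x)$. The terms of $K_t(0)$ with $j>N$ are $O(t^{N+1-n/2})$.
\end{proof}

\section{The renormalized super trace}\label{sec:trace}

Condition (R) concerns one function at a time and says nothing about the position of the poles. It nevertheless implies continuity.

\begin{Lem}\label{Lem:cont}
The functional $f\mapsto\fint f\,d\mu$ is continuous on $C^\infty(M)$.
\end{Lem}

\begin{proof}
Fix a real $z_0>\max(k-1,0)$. For $z$ near $z_0$ we have $|G(f)(z)|\le\|f\|_0\,G(1)(\Re z)$, so $G(f)(z)$ is continuous in $f$. Let $\Omega$ run through the countably many connected finite unions of open discs, with rational centers and radii, which contain $0$ and $z_0$. For $N\in\Nn$ put
\[
C_{\Omega,N}=\{f\in C^\infty(M): z^NG(f)(z)\text{ is holomorphic and bounded by }N\text{ on }\Omega\}.
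\]
These sets cover $C^\infty(M)$, because $0$ can be joined to $z_0$ by a path avoiding the non-zero poles of a given $G(f)$. They are convex and symmetric.

They are also closed. Let $f_\nu\to f$ with $f_\nu\in C_{\Omega,N}$. By Montel's theorem a subsequence of $z^NG(f_\nu)$ converges to a holomorphic function on $\Omega$ which is bounded by $N$. The limit equals $z^NG(f)$ near $z_0$, hence on all of $\Omega$.

By Baire's theorem some $C_{\Omega,N}$ has an interior point, and so it is a neighborhood of $0$. If $\Omega$ contains the disc $|z|\le\epsilon$, Cauchy's estimate gives $|\fint f\,d\mu|\le N\epsilon^{-N}$ on this neighborhood.
\end{proof}

\begin{Lem}\label{Lem:interp}
Let $f_t$, $0<t\le1$, and $a_0,a_1,\dots$ belong to $C^\infty(M)$. Suppose that $\|f_t-\sum_{j\le N}t^ja_j\|_0=O(t^{N+1})$ for all $N$, and that $\|f_t\|_m=O(t^{-N_m})$ for all $m$. Then $f_t\to a_0$ in $C^\infty(M)$ as $t\to0$.
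\end{Lem}

\begin{proof}
We use the Landau-Kolmogorov inequality $\|h\|_m^2\le C_m\|h\|_0\|h\|_{2m}$. It holds on a closed cube and hence on $M$, which is covered by finitely many coordinate cubes. Given $m$, choose an integer $N\ge\max(N_{2m},0)$ and put $h_t=f_t-\sum_{j\le N}t^ja_j$. Then $\|h_t\|_0=O(t^{N+1})$ and $\|h_t\|_{2m}=O(t^{-N})$. Thus $\|h_t\|_m=O(t^{1/2})$, and $\|f_t-a_0\|_m\to0$.
\end{proof}

\section{Rescaling}\label{sec:rescaling}

Only the Taylor series of the $\Phi_j$ at $y=0$ enter the next statement. Getzler's rescaling therefore amounts to a grading on formal power series.

\begin{Prop}\label{Prop:local}
We have $\tr_s\Phi_j(x;0)=0$ for $j<n/2$, and
\[
(4\pi)^{-n/2}\tr_s\Phi_{n/2}(x;0)=\big(\Aroof\wedge\ch(W/S)\big)(x).
\]
\end{Prop}

\begin{proof}
The Taylor series of $\Phi_j$ lies in $\Cc[[y]]\otimes\Lambda\otimes\End E_x$. Give $y^\beta e^I\otimes b$ the \emph{weight} $|I|-|\beta|$. Then $\partial_i$ and $\varepsilon_i$ have weight $1$, while $y_i$ and $\iota_i$ have weight $-1$. We now regard $F$ as the $2$-form $\sum_{i<j}F(e_i,e_j)\,e^i\wedge e^j$ at $x$, and $R$ as the antisymmetric matrix of $2$-forms
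\[
R_{ij}=\tfrac12\sum_{k,l}g(R(e_k,e_l)e_j,e_i)\,e^k\wedge e^l
\]
at $x$. The $R_{ij}$ commute with each other and with $F$.

In a radial trivialization, the form $\omega$ of a connection with curvature $\Theta$ satisfies $\omega(\Eu)=0$. So its Lie derivative along $\Eu$ is $\Theta(\Eu,\cdot)$, and
\[
\omega(\partial_i)=\tfrac12\sum_jy_j\,\Theta_x(e_j,e_i)+O(|y|^2).
\]
For $E$ this has negative weight. For $S$ the remainder has weight at most $0$, being $O(|y|^2)$ and quadratic in the $c_k$. By the pair symmetry of the Riemann tensor,
\[
\nabla_{\partial_i}=\partial_i+\tfrac14(Ry)_i+(\text{weight}\le0).
\]
Now $\nabla^*\nabla=-\sum g^{ij}(\nabla_{\partial_i}\nabla_{\partial_j}-\sum_k\Gamma_{ij}^k\nabla_{\partial_k})$, with $g^{ij}=\delta_{ij}+O(|y|)$ and $J=1+O(|y|)$. Hence \eqref{Lich} gives
\[
P=L+(\text{weight}\le1),\qquad L=-\sum_i\big(\partial_i+\tfrac14(Ry)_i\big)^2+F,
\]
and $L$ has weight $2$. For $j\ge1$ the operator $\Eu+j$ multiplies each monomial by a positive number. By induction on \eqref{transport}, $\Phi_j$ has weight at most $2j$, and its part $\phi_j$ of weight $2j$ is determined by
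\begin{equation}\label{model}
\phi_0=1,\qquad(\Eu+j)\phi_j=-L\phi_{j-1}.
\end{equation}
At $y=0$ the weight is the exterior degree. This proves the first assertion, and it shows that $\tr_s\Phi_{n/2}(0)=\tr_s\phi_{n/2}(0)$.

We solve \eqref{model} by Mehler's formula. Put $B=\frac R2\coth\frac{tR}2$ and
\[
\phi={\det}^{1/2}\Big(\frac{tR/2}{\sinh(tR/2)}\Big)\exp\Big(-\tfrac14\scal{y}{(B-t^{-1})y}-tF\Big).
\]
Since $R$ and $F$ are nilpotent, $\phi$ is a polynomial in $t$ and $y$, and it equals $1$ at $t=0$. The matrix $B$ is symmetric, $BR$ is antisymmetric, and $\partial_tB=\frac14R^2-B^2$. For $\psi=q_t\phi$ we have
\[
\big(\partial_i+\tfrac14(Ry)_i\big)\psi=\big(-\tfrac12By+\tfrac14Ry\big)_i\,\psi .
\]
Differentiating once more, we find that $-L\psi$ and $\partial_t\psi$ both equal
\[
\Big(-\tfrac12\tr B+\tfrac14\scal{y}{B^2y}-\tfrac1{16}\scal{y}{R^2y}-F\Big)\psi .
\]
As $\scal{y}{Ry}=0$, it follows that
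\[
0=(\partial_t+L)(q_t\phi)=q_t\,(\partial_t+t^{-1}\Eu+L)\phi .
\]
So the coefficients of $\phi$ in $t$ satisfy \eqref{model}, and they are the $\phi_j$. In particular $\phi_{n/2}(0)$ is the component of degree $n$ of ${\det}^{1/2}\big(\frac{R/2}{\sinh(R/2)}\big)e^{-F}$. Finally, $(4\pi)^{-n/2}(-2i)^{n/2}=(2\pi i)^{-n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Put $a_j(x)=(4\pi)^{-n/2}\tr_s\Phi_{j+n/2}(x;0)$. These functions are smooth on $M$. By Propositions \ref{Prop:heat} and \ref{Prop:local},
\begin{equation}\label{expansion}
\Big\|u_t-\sum_{j=0}^Nt^ja_j\Big\|_0=O(t^{N+1})\quad\text{for all }N,\qquad a_0=\Aroof\wedge\ch(W/S).
\end{equation}

\emph{i)} Since $D$ is odd, $[D,De^{-tD^2}]_s=2D^2e^{-tD^2}$. Hence
\[
-\tfrac12\tr_s[D,De^{-tD^2}]_s=\partial_tu_t .
\]
By \eqref{expansion} the integral of this function over $(0,T]$ converges to $u_T-a_0\in C^\infty(M)$. So $\etaV_T(D)=\fint(u_T-a_0)\,d\mu$, which is \eqref{finite}. By (S), $T\mapsto u_T$ is a smooth curve in $C^\infty(M)$. Lemma \ref{Lem:cont} allows us to differentiate under the renormalized integral, and \eqref{defect} follows. Letting $T\to\infty$ in \eqref{finite} gives \eqref{index}.

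\emph{ii)} By \eqref{poly}, \eqref{expansion} and Lemma \ref{Lem:interp}, $u_\epsilon\to a_0$ in $C^\infty(M)$ as $\epsilon\to0$. By Lemma \ref{Lem:cont}, $\etaV_\epsilon(D)\to0$. Now integrate \eqref{defect} from $\epsilon$ to $T$ and let $\epsilon\to0$.
\end{proof}

\section{The smoothness assumption}\label{sec:example}

One might hope to derive (S) and \eqref{poly} from the existence of the groupoid alone. Whether heat kernels on groupoids are always smooth is asked in \cite[Remark 4.8]{BS}, see also \cite[Conjecture 1.6]{So} and \cite{SLLS}. They are not. Our example, which plays no role in the proof above, compactifies a flat manifold whose Diophantine geometry was studied by Minerbe \cite{Mi}.

\begin{Prop}
There is a spin Lie manifold which satisfies \emph{(R)} and is integrated by a Hausdorff groupoid equal to the pair groupoid over $M_0$, but for which the heat kernel of $D=d+d^*$ is not of class $C^1$ for any $t>0$.
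\end{Prop}

\begin{proof}
Choose an irrational $\theta$ such that $\delta_l:=|e^{2\pi il\theta}-1|\le e^{-l^3}$ for infinitely many $l\in\Nn$. Compactify $\Cc$ radially to a closed disc $\overline\Cc$ with boundary defining function $\rho=(1+|w|^2)^{-1/2}$. Let $M$ be the quotient of $X=\Rr\times\overline\Cc$ by the screw motion $\sigma(h,w)=(h+1,e^{2\pi i\theta}w)$.

The translations of $\Rr^3=\Rr\times\Cc$ act smoothly on $X$ and are normalized by $\sigma$. They define a Lie structure on the solid torus $M$ for which the Euclidean metric is compatible. The bundle $\A$ is orientable, hence trivial and spin. Since $\rho^3\mu$ is a smooth density on $M$, (R) follows from Taylor's formula.

The Hausdorff groupoid $(X\rtimes\Rr^3)/\langle\sigma\rangle$ integrates $\A$. Its isotropy at an interior point $p=(h,w)$ consists of the translations $\sigma^lp-p$, $l\in\Zz$, of squared length $l^2+\delta_l^2|w|^2$. For $l\ne0$ we have $\delta_l\ne0$, so these arrows leave every compact set as $|w|\to\infty$ or $|l|\to\infty$. Together with the units they form a closed \'etale normal subgroupoid. The quotient by it is a Hausdorff Lie groupoid which integrates $\A$ and is the pair groupoid over $M_0$.

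On functions, the method of images gives
\[
k_t(p,p)=(4\pi t)^{-3/2}\sum_{l\in\Zz}\exp\Big(-\frac{l^2+\delta_l^2|w|^2}{4t}\Big).
\]
By dominated convergence the sum tends to $1$ at the boundary. At $|w|=1/\delta_l$ it is at least $1+e^{-(l^2+1)/4t}$, while $\rho\le e^{-l^3}$ there for infinitely many $l$. So $k_t(p,p)$ is not even H\"older continuous at $\partial M$.
\end{proof}

\end{document}
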